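\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact steady-state structure and stable isolas of a Bose-Einstein
condensate in a ring cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean-field steady states of a Bose-Einstein condensate in a ring cavity pumped from both sides, retaining all momentum side modes and the depletion of the condensate. For unequal pump amplitudes $\eta_1>\eta_2$ the response to the detuning consists of one main branch and at most one isolated branch (isola). The isola has exactly two turning points, and it contains precisely those states in which the more weakly pumped mode is the brighter one. It exists if and only if the collective light shift and the cavity decay rate satisfy $N|U_0|/\kappa>\eta_1/\eta_2$ and the power exceeds a threshold, which we obtain in parametric form, and in closed form in the three-mode limit. One half of the isola is always unstable. For any nonzero atomic relaxation rate the other half contains linearly stable states at all sufficiently large powers, so the bound on $N|U_0|/\kappa$ is sharp for stable states as well.
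\end{abstract}
\maketitle

\section{Introduction}

Cavity optomechanics \cite{aspelmeyer} has an atomic counterpart in which a density wave of an ultracold gas takes the place of the moving mirror \cite{murch,brennecke,reviews}. The analogy is accurate as long as the light modulates the density only weakly. Unlike the displacement of a mirror, however, the contrast of an atomic grating is bounded. Once the gas is localized at the lattice sites, more light cannot make it reflect more strongly.

A ring cavity is especially sensitive to this difference, because the grating controls how light is shared between two running waves. Chen, Goldbaum, Bhattacharya, and Meystre \cite{chen} described a Bose-Einstein condensate (BEC) in such a cavity by an undepleted zero-momentum mode and two side modes. For selected parameters they found numerically that equal pumps lead to spontaneous symmetry breaking, that a small pump imbalance produces an isola, and that a large imbalance removes it. Their work leaves open when isolas exist, how many there can be, and whether they exist and can be stable once the grating saturates. We answer these questions analytically, without truncating the atomic motion.

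Several earlier studies bear on the problem. Horak and Ritsch \cite{horak} calculated the symmetric state of the untruncated condensate, and its excitations, for equal pumps. Steinke and Meystre \cite{steinke} added depletion and quantum fluctuations to the three-mode model. They found Hopf bifurcations, and also isolas when the pump amplitude is varied together with the detuning. Schuster {\it et al.} \cite{schuster} measured the stability of a condensate under asymmetric pumping. In Kerr media, symmetry breaking \cite{kaplan82} and isolas \cite{kaplan85,marquis} were predicted long ago, and they have recently been studied in detail in microresonators \cite{woodley,hill,bitha,anashkina}. That nonlinearity does not saturate. Closest to our method is the work of Els\"asser, Nagorny, and Hemmerich \cite{elsasser}, who observed bistability at strong collective coupling. With one field locked to resonance, they reduced the steady state of a saturable thermal grating to an equation for the phase of the other field. We use the same type of variable but leave both fields free, which gives the whole bifurcation diagram at once.

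Section II sets up the model. Section III classifies the steady states and derives the threshold for the isola. Section IV treats the dynamics of small perturbations, and Section V summarizes the results and their limits. A concavity property of the atomic response is proved in the Appendix.

\section{Model}

We take $N$ noninteracting atoms of mass $m$, moving in one dimension and coupled dispersively to two counterpropagating cavity modes of wave number $k$. The light shift per photon is $U_0$, the field decay rate is $\kappa$, and $\Delta$ is the pump-cavity detuning including the shift $-NU_0$. We write
\[
\theta=2kx,\qquad \Omega=2\hbar k^2/m,\qquad u=|U_0|,\qquad G=N|U_0| .
\]
A translation and an overall phase rotation absorb the sign of $U_0$ and the phases of the pumps, so we may assume $\eta_1\ge\eta_2>0$. Photon recoil couples the condensate to the momenta $2\ell\hbar k$. We keep all integers $\ell$, so the one-body density matrix $\rho$ acts on the $2\pi$-periodic functions of $\theta$. The mean-field equations are
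\begin{align}
\dot\alpha_1&=(i\Delta-\kappa)\alpha_1+i\beta^*\alpha_2+\eta_1,\nonumber\\
\dot\alpha_2&=(i\Delta-\kappa)\alpha_2+i\beta\,\alpha_1+\eta_2,\label{fields}\\
\dot\rho&=-i[H,\rho]-\gamma(\rho-\rho_g),\label{atoms}
\end{align}
where $\beta=G\,{\rm Tr}(\rho e^{i\theta})$ is the backscattering rate and
\begin{equation}
H=-\Omega\,\partial_\theta^2-u\left(S^*e^{i\theta}+Se^{-i\theta}\right),\qquad S=\alpha_1^*\alpha_2 .
\end{equation}
For $\gamma=0$ these are the mean-field equations of the Hamiltonian of Ref.~\cite{chen} before its truncation. That work damps the side modes phenomenologically toward a uniform gas, which suits a shallow lattice. To cover all depths we let the gas relax at a rate $\gamma>0$ toward the instantaneous ground state $\rho_g$ of $H$, following the prescription of Karplus and Schwinger \cite{karplus}.

In a steady state Eq.~(\ref{atoms}) reads $-i[H,\rho-\rho_g]=\gamma(\rho-\rho_g)$. The map $-i[H,\cdot\,]$ has purely imaginary eigenvalues, so $\rho=\rho_g$, whatever the value of $\gamma$. With $s=|S|$ this gives
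\begin{equation}
\beta=B(s)\,S/s,\qquad B(s)=G\,b(h),\qquad h=2us/\Omega,
\label{Bdef}
\end{equation}
where $b(h)=\langle\cos\theta\rangle$ in the ground state of the Mathieu operator $-\partial_\theta^2-h\cos\theta$. The function $B$ is smooth and satisfies
\begin{equation}
B(0)=0,\qquad B(\infty)=G,\qquad B'>0,\qquad B''\le0 .
\label{shape}
\end{equation}
The first two properties say that the gas is uniform at $h=0$ and becomes localized as $h\to\infty$. The last two are proved in the Appendix.

The next section uses nothing about $B$ except Eq.~(\ref{shape}). It therefore also covers the three-mode model of Ref.~\cite{chen}, whose steady states correspond to $B=C_1s$ with $C_1=2\Omega NU_0^2/(\Omega^2+\gamma^2)$. In that case $G$ is to be replaced by $B(\infty)=\infty$.

\section{Steady states and isolas}

Let $I_j=|\alpha_j|^2$. By Eqs.~(\ref{fields}) and (\ref{Bdef}), the steady states are the solutions of
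\begin{equation}
\alpha_j=\frac{\eta_j}{\kappa}\cos\phi_j\,e^{i\phi_j},\qquad
\kappa\tan\phi_{1}=\Delta+\frac{B}{s}I_{2},\qquad
\kappa\tan\phi_{2}=\Delta+\frac{B}{s}I_{1},
\label{steady}
\end{equation}
with $|\phi_j|<\pi/2$. We measure the strength and the imbalance of the pumps by
\[
s_0=\eta_1\eta_2/\kappa^2,\qquad \epsilon=e^{-\mu}=\eta_2/\eta_1 .
\]
Consider first $\eta_1>\eta_2$. We call a state {\em normal} if $I_1>I_2$ and {\em inverted} if $I_1<I_2$. Holding the pumps fixed and letting $\Delta$ range over the real line, we shall establish the following.

\begin{enumerate}
\item[(i)] Every steady state is normal or inverted. The normal states form one smooth curve, which extends from $\Delta=-\infty$ to $\Delta=+\infty$.
\item[(ii)] There are no inverted states at any power unless
\begin{equation}
\frac{N|U_0|}{\kappa}>\frac{\eta_1}{\eta_2}.
\label{main}
\end{equation}
When this holds there is a finite threshold $s_c$, depending on the pump ratio, such that the set of inverted states is empty for $s_0<s_c$, a point for $s_0=s_c$, and a single smooth closed curve for $s_0>s_c$. This curve is the isola.
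\item[(iii)] The isola covers a closed interval of detunings. It has two states at each interior point of the interval and one at each end.
\end{enumerate}

We begin by eliminating the detuning. We subtract the last two of Eqs.~(\ref{steady}) and multiply by $v\equiv s/s_0=\cos\phi_1\cos\phi_2$. With $\Sigma=\phi_1+\phi_2$ and $\delta=\phi_1-\phi_2$ the result is
\begin{equation}
\kappa\sin\delta=B(s_0v)\left(\epsilon\cos^2\phi_2-\epsilon^{-1}\cos^2\phi_1\right).
\label{phase}
\end{equation}
Each solution $(\phi_1,\phi_2)$ gives one steady state, at the detuning fixed by Eq.~(\ref{steady}). The factor in parentheses equals $(I_2-I_1)/s_0$ and does not vanish when $\phi_1=\phi_2$. Hence $\delta\ne0$, and the state is normal for $\delta<0$ and inverted for $\delta>0$.

The convenient coordinates are $X=\cos\Sigma$ and $Y=\cos\delta$, because the lattice depth is linear in them: $v=(X+Y)/2$. The allowed region is $X+Y>0$, and Eq.~(\ref{phase}) becomes
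\begin{equation}
\frac{\kappa}{B(s_0v)}=\cosh\mu\,\sin\Sigma\pm\sinh\mu\,\frac{1+XY}{\sqrt{1-Y^2}},
\label{XY}
\end{equation}
with the upper sign for normal states. We note that
\begin{equation}
\frac{\partial}{\partial Y}\frac{1+XY}{\sqrt{1-Y^2}}=\frac{X+Y}{(1-Y^2)^{3/2}}>0 .
\label{dY}
\end{equation}

Take the upper sign and fix $\Sigma\in(-\pi,\pi)$. As $Y$ runs from $-X$ to $1$, the left side of Eq.~(\ref{XY}) decreases from $+\infty$ to a finite value, and the right side increases from a finite value to $+\infty$. There is exactly one root, and it is simple. The normal states therefore form a smooth graph over $\Sigma$. As $\Sigma\to\pm\pi$ both phases tend to $\pm\pi/2$ and $s\to0$, so that $\Delta=\kappa\tan\phi_1-B\sqrt{I_2/I_1}\to\pm\infty$. This proves (i).

The lower sign requires $\sin\Sigma>0$. The inverted states are thus the solutions of $\kappa/B(s_0v)=W$, where
\begin{equation}
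W(X,Y)=\cosh\mu\sqrt{1-X^2}-\sinh\mu\,\frac{1+XY}{\sqrt{1-Y^2}} .
\end{equation}
We examine $W$ on a line of fixed $v$. According to Eq.~(\ref{phase}), $W>0$ is equivalent to $\cos^2\phi_2>v/\epsilon$. This never holds if $v\ge\epsilon$. For $v<\epsilon$ it holds on a single segment, at whose ends $W=0$. The slope of $W$ along the segment, in the direction of increasing $Y$, is $K\sinh\mu$ with
\[
K=\frac{X\coth\mu}{\sqrt{1-X^2}}-\frac{X+Y^3}{(1-Y^2)^{3/2}} .
\]
At a zero of $K$ we have $X\ne0$, and substitution gives
\begin{equation}
\coth\mu=\frac{(X+Y^3)\sqrt{1-X^2}}{X(1-Y^2)^{3/2}},\qquad
W=\sinh\mu\,\frac{(Y-X)(X+Y)^2}{X(1-Y^2)^{3/2}} .
\label{ridge}
\end{equation}
The conditions $W>0$ and $X+Y>0$ force $0<X<Y$. At such a point
\begin{equation}
K_X=\frac{X^3+Y^3}{X(1-X^2)(1-Y^2)^{3/2}}>0,\qquad
K_Y=-\frac{3Y(X+Y)}{(1-Y^2)^{5/2}}<0 .
\label{Kder}
\end{equation}
Every stationary point on the segment is therefore a nondegenerate maximum, and so there is exactly one. We call its height $W_*(v)$.

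By Eq.~(\ref{Kder}) the position of the maximum depends smoothly on $v$, and both of its coordinates increase with $v$. Equation (\ref{dY}) gives
\begin{equation}
W_*'(v)=2\,\frac{\partial W}{\partial Y}=-\frac{4v\sinh\mu}{(1-Y^2)^{3/2}},
\label{Wprime}
\end{equation}
so $W_*$ is decreasing and strictly concave. It tends to zero as $v\to\epsilon$, where the segment shrinks to a point. The identity $(1+XY)^2=(1-X^2)(1-Y^2)+(X+Y)^2$ shows that $W<\epsilon$, while $W(v,v)\to\epsilon$ as $v\to0$. Hence $W_*(0^+)=\epsilon$.

Since $B$ is positive and concave, $1/B$ is convex, and
\begin{equation}
\Theta(v)=W_*(v)-\kappa/B(s_0v)
\end{equation}
is strictly concave on $(0,\epsilon)$. It is negative near both ends. The line labeled by $v$ carries two inverted states, one, or none, according to whether $\Theta(v)$ is positive, zero, or negative. If $\max\Theta>0$, then $\Theta$ is positive exactly between two simple zeros, at which the two solutions merge. The solutions then form a single closed curve. It is smooth because the gradient of $W-\kappa/B$ vanishes nowhere on it. Finally, $\max\Theta$ is continuous and strictly increasing in $s_0$. It is negative for small $s_0$ and tends to $\epsilon-\kappa/G$ as $s_0\to\infty$. This proves (ii).

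The same formulas locate the threshold, at which $\Theta=\Theta'=0$. Let
\begin{equation}
\sigma=sB'/B=hb'/b
\end{equation}
be the logarithmic slope of the atomic response. The two conditions give $\sigma=-vW_*'/W_*$, which equals $X/(Y-X)$ by Eqs.~(\ref{ridge}) and (\ref{Wprime}). The threshold surface is therefore parametrized by $h>0$ and $0<Y<1$ through
\begin{equation}
X=\frac{\sigma Y}{1+\sigma},\qquad
\frac{\kappa}{N|U_0|}=b(h)\,W,\qquad
s_c=\frac{\Omega h}{u\,(X+Y)},
\label{threshold}
\end{equation}
with $\mu$ and $W$ taken from Eq.~(\ref{ridge}).

In the three-mode model $\sigma=1$ and $X=Y/2$. Equation (\ref{ridge}) then yields $\sinh^2\mu=4(1-Y^2)^3/(27Y^2)$ and $W=\sqrt3\,Y/2$, and the condition $\kappa/B=W$ becomes $C_1s_c/\kappa=8/(3\sqrt3\,Y^2)$. Eliminating $Y$, we find that this model has an isola if and only if
\begin{equation}
3\sqrt3\,(q_1-q_2)^2<2\left(\sqrt{q_1q_2}-\frac{8}{3\sqrt3}\right)^3,\qquad q_j=\frac{C_1\eta_j^2}{\kappa^3}.
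\label{closed}
\end{equation}
The parameters of Ref.~\cite{chen} give $C_1\simeq8.69\kappa$. With the weaker pump at $0.54\kappa$, the isola found there survives until the stronger pump reaches about $0.65\kappa$. Equation (\ref{closed}) can be met at any pump ratio and any atom number by raising the power. Equation (\ref{main}) shows that this is an artifact of the truncation.

To prove (iii) we now fix $\Delta$ and put $D=\kappa^2+\Delta^2$, $P=\eta_1^2+\eta_2^2$, and $Q=\eta_1^2-\eta_2^2$. Equations (\ref{steady}) are equivalent to
\begin{equation}
\eta_1^2=DI_1+B^2I_2+2\Delta Bs,\qquad \eta_2^2=DI_2+B^2I_1+2\Delta Bs,
\label{powers}
\end{equation}
whose difference is
\begin{equation}
(D-B^2)(I_1-I_2)=Q .
\label{diff}
\end{equation}
The inverted states are those with $B>\sqrt D$. Since $I_1I_2=s^2$, the steady states correspond one-to-one to the positive roots of
\begin{equation}
P=\Pi(s)\equiv4\Delta Bs+(D+B^2)\sqrt{4s^2+\frac{Q^2}{(D-B^2)^2}} .
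\label{Pi}
\end{equation}
In the inverted range we substitute $r\equiv B/\sqrt D=\coth(\xi/2)$ and $f\equiv2s(B^2-D)/Q=\sinh\zeta$. Then
\begin{equation}
\Pi/Q=c_+\cosh(\xi+\zeta)+c_-\cosh(\xi-\zeta),\qquad c_\pm=\tfrac12\big(1\pm\Delta/\sqrt D\big)>0 .
\end{equation}
We regard $\xi>0$ as the independent variable and write $\nu=-\zeta_\xi>0$. By Eq.~(\ref{shape}), $s$ is an increasing convex function of $r$. Using $r_\xi=(1-r^2)/2$ we obtain
\[
f_{\xi\xi}-f=\frac{D}{2Q}(r^2-1)^2\left[(r^2-1)s_{rr}+6rs_r+6s\right]>0,
\]
or equivalently $\zeta_{\xi\xi}>(1-\nu^2)\tanh\zeta$.

At a stationary point of $\Pi$ there is a number $T>0$ such that
\[
c_\pm\sinh(\xi\pm\zeta)=T(\nu\pm1)/2 ,
\]
and the second derivative there is
\[
\Pi_{\xi\xi}/Q=c_+(\nu-1)^2\cosh(\xi+\zeta)+c_-(\nu+1)^2\cosh(\xi-\zeta)+T\zeta_{\xi\xi}.
\]
For $\nu\le1$ no term is negative and the last is positive. For $\nu>1$, replacing $\cosh$ by $\sinh$ shows that the first two terms together exceed $T\nu(\nu^2-1)$, while the last exceeds $-T(\nu^2-1)$. Every stationary point is thus a nondegenerate minimum. Because $\Pi$ diverges at both ends of the inverted range, it has exactly one such point, and Eq.~(\ref{Pi}) has at most two inverted roots.

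A closed curve passes at least twice over each interior point of its projection on the $\Delta$ axis. There the two roots $s_-<s_+$ satisfy
\begin{equation}
\Pi'(s_-)<0<\Pi'(s_+).
\label{slopes}
\end{equation}
Simple roots persist under small changes of $\Delta$, so at the ends of the projection the two roots must coincide. This proves (iii). We refer to $s_-$ and $s_+$ as the shallow and deep halves of the isola.

For equal pumps, $\eta_1=\eta_2=\eta$, Eqs.~(\ref{powers}) and (\ref{diff}) can be solved directly. The symmetric states obey $\eta^2=s[\kappa^2+(\Delta+B)^2]$. The states with $I_1\ne I_2$ obey
\begin{equation}
B(s)=\sqrt{\kappa^2+\Delta^2},\qquad I_1I_2=s^2,\qquad I_1+I_2=\frac{\eta^2-2\Delta Bs}{B^2}.
\label{broken}
\end{equation}
Once the symmetry is broken, the lattice depth and the atomic state no longer depend on the pump power. A pair of such states exists exactly when $\kappa^2+\Delta^2<G^2$ and Eq.~(\ref{broken}) gives $I_1+I_2>2s$. In terms of $y=-\Delta/\sqrt D$ the last condition is
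\[
2B^{-1}\big(\kappa/\sqrt{1-y^2}\big)<s_0(1+y),
\]
where $B^{-1}$ is the inverse function. The left side is convex in $y$. Symmetry breaking is therefore confined to one interval of detunings, which opens at sufficient power if and only if $N|U_0|>\kappa$.

We remark that the existence criterion in (ii), and the fact that the normal states form one continuous curve, need only a continuous $B$ that increases strictly from $0$ to $G$. They therefore hold also for a Gross-Pitaevskii ground state with repulsive collisions. Indeed, its energy functional is strictly convex in the density and linear in $h$, so the minimizer is unique and $b(h)$ is continuous and nondecreasing. The increase is strict because one density cannot solve the Gross-Pitaevskii equation for two values of $h$, and narrow trial states show that $b\to1$.

\section{Dynamics near the steady states}

We now ask which of these states are linearly stable, in the sense that all eigenvalues of the linearized equations have negative real parts. By a new translation and phase rotation we make both steady-state fields real and positive, and we set
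\[
t=\alpha_2/\alpha_1,\qquad J=(t+1/t)/2 .
\]
Let $|n\rangle$ be the real eigenstates of $H$, with excitation frequencies $\omega_n$. To first order Eq.~(\ref{atoms}) gives
\begin{equation}
\delta\dot\rho_{n0}=-(\gamma+i\omega_n)\left(\delta\rho_{n0}+\delta H_{n0}/\omega_n\right),\qquad
\delta H=-2u\left(\cos\theta\,{\rm Re}\,\delta S+\sin\theta\,{\rm Im}\,\delta S\right),
\end{equation}
for $n\ne0$. Apart from these elements and their conjugates, the elements of $\delta\rho$ are undriven and decay at the rate $\gamma$.

Parity separates the response into a cosine and a sine channel. When the real and imaginary parts of the perturbations vary as $e^{\lambda\tau}$ in time $\tau$, we find
\begin{equation}
{\rm Re}\,\delta\beta=\frac{\sigma B}{s}R_c(\lambda)\,{\rm Re}\,\delta S,\qquad
{\rm Im}\,\delta\beta=\frac{B}{s}R_s(\lambda)\,{\rm Im}\,\delta S ,
\end{equation}
where the prefactors are the static responses implied by Eq.~(\ref{Bdef}) and
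\begin{equation}
R_{c,s}=1-\lambda\sum_{n\ne0}w_n^{c,s}g_n,\qquad
g_n=\frac12\sum_\pm\frac{1}{\lambda+\gamma\pm i\omega_n}.
\label{R}
\end{equation}
The weights $w_n^c\propto|\langle n|\cos\theta|0\rangle|^2/\omega_n$ and $w_n^s\propto|\langle n|\sin\theta|0\rangle|^2/\omega_n$ each sum to one. For ${\rm Re}\,\lambda\ge0$ we have $|g_n|\le1/\gamma$.

Write $p=\lambda+\kappa$, and let ${\bf a}$ and ${\bf b}$ be the real and imaginary parts of $(\delta\alpha_1,\delta\alpha_2)$. Equations (\ref{fields}) become $p\,{\bf a}=-L_s{\bf b}$ and $p\,{\bf b}=L_c{\bf a}$, with
\[
L_s=\begin{pmatrix}\Delta&B\\B&\Delta\end{pmatrix}+BR_s\begin{pmatrix}t&-1\\-1&1/t\end{pmatrix},\qquad
L_c=\begin{pmatrix}\Delta&B\\B&\Delta\end{pmatrix}+\sigma BR_c\begin{pmatrix}t&1\\1&1/t\end{pmatrix}.
\]
The eigenvalues with ${\rm Re}\,\lambda>-\gamma$ are thus the zeros of
\begin{equation}
{\cal D}(\lambda)=\det(p^2+L_sL_c)=p^4+{\cal T}p^2+{\cal N},
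\label{char}
\end{equation}
where
\begin{align}
{\cal T}&=2(\Delta^2+B^2)+2B(J\Delta-B)R_s+2\sigma B(J\Delta+B)R_c+4\sigma B^2(J^2-1)R_sR_c,\nonumber\\
{\cal N}&=\left[\Delta^2-B^2+2B(J\Delta+B)R_s\right]\left[\Delta^2-B^2+2\sigma B(J\Delta-B)R_c\right].
\label{TN}
\end{align}

At $\lambda=0$ we have $R_c=R_s=1$, and
\begin{align}
{\cal D}(0)&=(D-B^2)(D+B^2+2JB\Delta)+2\sigma B\left[(D-B^2)(J\Delta+B)+2BD(J^2-1)\right]\nonumber\\
&=\tfrac12J\,(D-B^2)\,\Pi'(s).
\label{static}
\end{align}
The second form holds for $Q\ne0$. It follows by differentiating Eq.~(\ref{Pi}) and using $I_1+I_2=2sJ$. By Eq.~(\ref{slopes}), ${\cal D}(0)$ is negative on the deep half of the isola and positive on the shallow half. Since ${\cal D}\to+\infty$ as $\lambda\to+\infty$, {\em the deep half is unstable for all parameters}.

The shallow half could still be unstable, for instance to oscillations. We show that this does not tighten the bound (\ref{main}). {\em Fix $\kappa$, $\Omega$, $\gamma>0$, $N$, $U_0$, and a pump ratio satisfying Eq.~(\ref{main}). Then at every sufficiently large power the isola contains a linearly stable state, at a detuning that tends to}
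\begin{equation}
\Delta_*=\sqrt{\epsilon^2G^2-\kappa^2}.
\end{equation}
The argument includes $\epsilon=1$, where it gives stable symmetry-broken states whenever $N|U_0|>\kappa$.

We use the standard deep-lattice expansion of the Mathieu eigenfunctions \cite{dlmf,simon}. Let $\omega=\Omega\sqrt{2h}\to\infty$. The lowest odd and even excitations have $\omega_1\simeq\omega$ and $\omega_2\simeq2\omega$, and $\sigma\simeq\Omega/(4\omega)$. The vectors $\sin\theta|0\rangle$ and $(\cos\theta-b)|0\rangle$ are proportional to $|1\rangle$ and $|2\rangle$, up to anharmonic corrections of relative norm $O(h^{-1/2})$. All other levels together therefore have weight $O(\omega^{-2})$, and uniformly for ${\rm Re}\,\lambda\ge0$,
\begin{equation}
R_s=1-\lambda g_1+O(|\lambda|/\omega^2),\qquad R_c=1-\lambda g_2+O(|\lambda|/\omega^2).
\label{deep}
\end{equation}

For each large $h$ we construct a steady state by choosing $t>1$ such that
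\begin{equation}
\sigma J=G/(2\Delta_*).
\end{equation}
Then $J/\omega$ has a positive limit. By Eq.~(\ref{powers}) the state has the prescribed pump ratio if
\[
(\kappa^2+\Delta^2)(t^2-\epsilon^2)+2\Delta Bt(1-\epsilon^2)+B^2(1-\epsilon^2t^2)=0 .
\]
This quadratic has a root $\Delta\to\Delta_*$. The power $\eta_1^2=s(D/t+B^2t+2\Delta B)$ depends continuously on $h$ and diverges, so every sufficiently large power occurs. For these states
\begin{equation}
{\cal T}=JR_s(k_1+k_2R_c)+O(1+|R_c|),\qquad
{\cal N}=O\big[(1+\omega|R_s|)(1+|R_c|)\big],
\label{TNdeep}
\end{equation}
with real coefficients $k_1\to2G\Delta_*$ and $k_2\to2G^3/\Delta_*$.

Suppose that ${\cal D}$ had a zero with ${\rm Re}\,\lambda\ge0$, and hence ${\rm Re}\,p\ge\kappa$, for a sequence $h\to\infty$. We may take ${\rm Im}\,\lambda\ge0$ and pass to a subsequence on which one of the following three cases holds.

First, $p$ may converge. Then $R_c,R_s\to1$, and dividing Eq.~(\ref{char}) by $J$ gives in the limit
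\[
(2G\Delta_*+2G^3/\Delta_*)\,p^2+2G\Delta_*^3=0 .
\]
The limit of $p$ is imaginary, which contradicts ${\rm Re}\,p\ge\kappa$.

Second, we may have $|p|\to\infty$ with $p/\omega\to0$. Equation (\ref{R}) gives $R_{c,s}=1+O(|p|^2/\omega^2)$, so Eq.~(\ref{char}) becomes
\[
p^2\left[1+O(1/\omega)\right]=-J(k_1+k_2)+O(1)+O(\omega/|p|^2).
\]
Thus $|p|^2$ is of order $\omega$, and $p^2=-J(k_1+k_2)+O(1)$. This implies ${\rm Re}\,p\to0$, again a contradiction.

Third, $|p|/\omega$ may stay bounded away from zero. If $\lambda g_1$ and $\lambda g_2$ were both bounded, Eqs.~(\ref{deep}) and (\ref{TNdeep}) would give ${\cal D}/p^4\to1$. On a further subsequence we must therefore have $\lambda/\omega\to in$ with $n=1$ or $2$. The channel that is not resonant then has a real limit: $R_c\to4/3$ for $n=1$, and $R_s\to-1/3$ for $n=2$. The resonant channel equals $-\lambda/[2(\lambda+\gamma-i\omega_n)]+O(1)$, which is $O(\omega)$. Consequently
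\[
0=\frac{\cal D}{p^4}=1+\frac{iM_n}{\lambda+\gamma-i\omega_n}+o(1),
\]
where $M_n$ is a real nonzero constant. It follows that $\lambda+\gamma-i\omega_n\to-iM_n$ and ${\rm Re}\,\lambda\to-\gamma$. This last contradiction completes the proof.

More can be said when the cavity resolves the recoil. Let $\Omega\to\infty$ at fixed $G$, $\kappa$, $\gamma$, $\Delta$, $t$, and $h$, with the pump powers scaled accordingly. Even and odd Mathieu levels never coincide for $h>0$ \cite{dlmf}, so their separations grow in proportion to $\Omega$. For such a pair and ${\rm Re}\,\lambda\ge0$,
\[
|g_ng_{n'}|\le\min\left\{\gamma^{-2},\ 2/(\gamma|\omega_n-\omega_{n'}|)\right\}.
\]
Dominated convergence gives $|R_cR_s|\le O(|p|)+o(1)|p|^2$ uniformly, and hence ${\cal D}/p^4=1+O(1/|p|)+o(1)$. Zeros with ${\rm Re}\,\lambda\ge0$ thus remain bounded, and on bounded sets $R_c,R_s\to1$.

In this limit $L_s={\rm diag}(\Delta+Bt,\Delta+B/t)$, and $L_c$ is real and symmetric. For $\Delta\ge0$, $L_s$ is positive definite and ${\cal T}>0$. The eigenvalues of $L_sL_c$ are then real, and at least one is positive. If ${\cal D}(0)>0$ the other exceeds $-\kappa^2$, and all four roots have ${\rm Re}\,p<\kappa$. Hence {\em every state with $\Delta\ge0$ on the shallow half is linearly stable for sufficiently large $\Omega$}. The same holds for the symmetry-broken states (\ref{broken}) with $\Delta\ge0$, for which ${\cal D}(0)=4\sigma B^4(J^2-1)>0$.

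\section{Conclusions}

We have classified the steady states of a condensate in a doubly pumped ring cavity at arbitrary lattice depth. The isola found numerically in Ref.~\cite{chen} is unique, has two turning points, and consists of the states whose intensity imbalance is opposite to that of the pumps. It appears at the threshold (\ref{threshold}), which reduces to Eq.~(\ref{closed}) for three modes. Saturation of the grating imposes the condition $N|U_0|/\kappa>\eta_1/\eta_2$, which has no counterpart in the moving-mirror picture. If the power and detuning can be chosen freely, this condition is necessary and sufficient for the existence of stable inverted states.

These are mean-field results, and the stability statements refer to the relaxation model of Eq.~(\ref{atoms}). At intermediate powers stability is decided by Eq.~(\ref{char}), but we have not mapped the boundaries of the oscillatory instabilities. With repulsive collisions the existence criterion survives, while the counting of isolas and turning points would require a proof that $B$ remains concave. It would also be of interest to determine the lifetime of the inverted states under quantum noise.

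\appendix*
\section{Concavity of the atomic response}

Munoz \cite{munoz} has proved the corresponding concavity for the Kuramoto mean-field game, whose undiscounted limit is the Mathieu problem, so we do not regard this property as new. To keep the paper self-contained we give a short direct proof. It combines Hille's method for locating complex zeros \cite{hille} with the duplicate variables of Ginibre \cite{ginibre}.

For $h>0$ let $\psi>0$ be the normalized ground state. It is even and obeys $\psi''=(E-h\cos\theta)\psi$, where $E<h$ and $dE/dh=b$. Put $z=\cos\theta$, $\varphi=\partial_h\ln\psi$, and ${\cal L}=\partial_\theta^2+2(\psi'/\psi)\partial_\theta$, and take averages with the weight $\psi^2$. Then $\langle\varphi\rangle=0$ and $-{\cal L}\varphi=z-b$. Perturbation theory and an integration by parts give
\begin{equation}
b'=2\langle(z-b)\varphi\rangle=2\langle\varphi_\theta^2\rangle>0,\qquad
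b''=6\langle(z-b)\varphi^2\rangle=12\langle\varphi\,\varphi_\theta^2\rangle .
\label{pert}
\end{equation}

We first locate the complex zeros of $\psi$. On $(0,\pi)$, $\psi''$ changes sign once, from negative to positive, and $\psi'$ vanishes at both ends. Hence $\psi'<0$ there. For $0<a<\pi$ let $\Psi(y)=\psi(a+iy)$. The quantity ${\rm Im}(\Psi^*\Psi_y)$ starts from $\psi(a)\psi'(a)<0$ at $y=0$ and has derivative $-h\sin a\sinh y\,|\Psi|^2$. So $\Psi$ has no zero for $y>0$, and by conjugation none for $y<0$. For $a=0$ the equation $\Psi_{yy}=(h\cosh y-E)\Psi$ also excludes zeros.

As an entire function of $z$, $\psi$ therefore vanishes only at points $-z_l<-1$. The differential equation bounds its growth by $C\exp(C|z|^{1/2})$, so Hadamard's theorem gives $\partial_z\ln\psi=\sum_l(z+z_l)^{-1}$. Thus ${\cal L}=(1-z^2)\partial_z^2+A(z)\partial_z$ on $[-1,1]$, with
\[
A=-z+2\sum_l\frac{1-z^2}{z+z_l},\qquad A''=4\sum_l\frac{1-z_l^2}{(z+z_l)^3}\le0 .
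\]

Next let $F=e^{\tau{\cal L}}z$. It is smooth and even in $\theta$, and hence smooth in $z$. Its derivatives obey
\begin{align*}
\partial_\tau F_z&=({\cal L}-2z\partial_z+A')F_z,\\
\partial_\tau F_{zz}&=({\cal L}-4z\partial_z+2A'-2)F_{zz}+A''F_z .
\end{align*}
At $z=\pm1$ the diffusion vanishes and the drifts point inward, so the maximum principle applies without boundary conditions. It gives first $F_z\ge0$ and then $F_{zz}\le0$. Therefore $\varphi=\int_0^\infty(F-b)\,d\tau$ is nondecreasing and concave in $z$. Having zero mean, it vanishes at some $z_*$, and $\varphi\,[\varphi_z^2-\varphi_z(z_*)^2]\le0$ everywhere. Equation (\ref{pert}) now yields
\begin{equation}
b''\le12\varphi_z(z_*)^2\langle\varphi\sin^2\theta\rangle
=-6\varphi_z(z_*)^2\int_0^\infty\langle(F-b)\cos2\theta\rangle\,d\tau .
\label{last}
\end{equation}

It remains to show that the integrand is nonnegative. Take two copies of the system, with coordinates $\theta=a+c$ and $\theta'=a-c$. Their Hamiltonian, with the ground-state energy subtracted, is
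\[
{\cal H}=-\tfrac12(\partial_a^2+\partial_c^2)-2h\cos a\cos c+2E .
\]
Since $\cos n\theta-\cos n\theta'=-2\sin na\sin nc$, the integrand is a positive multiple of the scalar product $(\Phi_2,e^{-\tau{\cal H}}\Phi_1)$, where $\Phi_n=\sin na\,\sin nc\;\psi(\theta)\psi(\theta')$.

Regard functions of $(a,c)$ as integral kernels. The cone of positive semidefinite kernels is preserved by the heat flow and by multiplication by $\chi(a)\chi(c)$ for real $\chi$. By the Trotter formula it is preserved by $e^{-\tau{\cal H}}$. It contains $\psi(\theta)\psi(\theta')$, which is a positive multiple of $\lim_{\tau\to\infty}e^{-\tau{\cal H}}1$, and so it contains $\Phi_1$ and $\Phi_2$. The scalar product of two positive semidefinite kernels is nonnegative. Equation (\ref{last}) therefore gives $b''\le0$.

\end{document}
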